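\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Leq}{\leqslant}
\newcommand{\Geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\numberwithin{equation}{section}

\title{On the Spectral Uniqueness Problem\\
for the Nonlinear Equation of the $p$-adic String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The equation $p^{\frac12\square}\Phi=\Phi^p$ of the $p$-adic string is
studied under restrictions on the Fourier spectrum of the field. Vladimirov
and Volovich proved that in one dimension a real tempered solution with
spectrum on a half-line is constant. We remove the assumptions of reality and
temperedness and find the exact form of this theorem in every dimension.
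A closed convex set carries the spectrum of a nonconstant solution if and
only if it contains a spacelike ray from the origin or a line through the
origin.

All solutions with spectrum in an acute cone are described in terms of free
tachyon fields. For even $p$, real piecewise analytic discontinuous solutions
joining the vacua $0$ and $1$ are constructed, which answers a question of
Vladimirov.
\end{abstract}

\section{Introduction}

The tachyon field of the open $p$-adic string obeys the equation
\cite{BFOW,FO}
\begin{equation}
\label{padic}
p^{\frac12\square}\Phi=\Phi^p,\qquad
\square=\partial_t^2-\partial_{x_1}^2-\cdots-\partial_{x_{d-1}}^2 .
\end{equation}
Throughout, $p\Geq2$ and $d\Geq1$ are arbitrary integers. The constant
solutions are $0$ and the roots of $\omega^{p-1}=1$. We call them vacua.
The equation has infinite order in time, so it has no Cauchy problem of the
usual kind (see \cite{MZ,BK}), and solutions have to be selected by other
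conditions. One such condition, familiar from quantum field theory, restricts
the spectrum of $\Phi$, that is, the support of its Fourier transform.

The main uniqueness theorem of Vladimirov and Volovich
\cite[Theorem 1]{VV} concerns $d=1$ and the algebra $\tilde\Sc'_+$ of tempered
distributions with spectrum in $[0,\infty)$. It says that every {\it real}
solution in this algebra is a vacuum. Reality is essential to the argument:
a real element of $\tilde\Sc'_+$ is a polynomial, whether or not it solves the
equation.

In the same work a kink joining $-1$ and $1$ was constructed for odd $p$, and
it was asked whether discontinuous solutions exist for even $p$. The later
mathematical literature deals mostly with these boundary problems. Existence
theorems for more general equations, and uniqueness theorems in classes of odd
functions, are given in \cite{Kh,KhKh}. For even $p$, Vladimirov
\cite{V05,V06,V13} found restrictions on the possible solutions and asked
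whether any solution, continuous or not, joins $0$ and $1$
\cite[Section 2, Question 1]{V06}. We know of no earlier extension of the
uniqueness theorem of \cite{VV} to complex fields or to $d>1$.

Here we allow complex fields in any dimension, with Fourier transforms of
arbitrary growth. We prove that a solution whose spectrum lies in a shifted
acute cone is a vacuum unless the spectrum meets the tachyon mass shell
(Theorem 1). In particular, the forward light cone carries only vacua.
This leads to the following criterion (Theorem 6).

\medskip
{\it Let $B\subset\RR^d$ be closed and convex. Equation (\ref{padic}) has a
nonconstant solution with spectrum in $B$ if and only if $B$ contains a
spacelike ray from the origin or a line through the origin.}
\medskip

Two of our tools have been used for other nonlinear equations. For the
localization of a spectrum by the Titchmarsh convolution theorem see, for
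example, \cite{Com}. The fact that a one-sided spectrum allows an equation to
be solved from low to high frequencies is exploited for evolution equations
in \cite{NW}. Neither tool controls the part of the spectrum that accumulates
at the origin, and excluding such a part is the main step of our proof.

Section \ref{setup} fixes the classes of solutions. Theorem 1 is proved in
Section \ref{main}. Section \ref{boundary} treats $d=1$. There we find the
exact Gaussian growth rate at which uniqueness fails, and we solve all
boundary problems between the real vacua for even $p$. In Section \ref{multi}
we describe all solutions with spectrum in an acute cone and prove the
criterion.

\section{Problem Setup}
\label{setup}

We write $x=(x_0,\ldots,x_{d-1})$ with $x_0=t$. The product $\xi\cdot x$ and
the norm $|\xi|$ are Euclidean. The Fourier transform is normalized by
$$
\tilde\Phi(\xi)=(2\pi)^{-d}\int\Phi(x)e^{-i\xi\cdot x}dx,
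$$
so that $1$ becomes $\delta$ and products become convolutions. We put
$\spec\Phi=\supp\tilde\Phi$. After $\Phi(x)$ is replaced by
$\Phi(x\sqrt{2\ln p})$, equation (\ref{padic}) reads
$e^{\square/4}\Phi=\Phi^p$. As in \cite{VV}, we understand it as the identity
\begin{equation}
\label{eq}
m\,\tilde\Phi=\widetilde{\Phi^p}\quad\mbox{in }\Dc'(\RR^d),
\end{equation}
where
$$
m(\xi)=e^{Q(\xi)/4},\qquad Q(\xi)=-\xi_0^2+\xi_1^2+\cdots+\xi_{d-1}^2 .
$$
Since $m$ has no zeros, every solution satisfies
\begin{equation}
\label{same}
\spec\Phi^p=\spec\Phi .
\end{equation}

A vector $\xi$ is spacelike if $Q(\xi)>0$. Linearization at a nonzero vacuum
gives the {\it tachyon mass shell}
$$
M=\{m=p\}=\{Q=\mu^2\},\qquad \mu=2\sqrt{\ln p}>1 .
$$
It is empty for $d=1$. Otherwise it is a smooth hypersurface which meets each
spacelike ray once, and $|\xi|\Geq\mu$ on $M$.

An {\it acute cone} is a closed convex cone $\Gamma$ with vertex $0$ which
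contains no line. A linear form $\ell$ is called {\it admissible} if
$\ell(\xi)\Geq|\xi|$ on $\Gamma$. Such forms exist, and $\Gamma$ is the
intersection of the half-spaces $\{\ell\Geq0\}$ over all of them. For a fixed
admissible form we write
$$
\Gamma_a=\{\xi\in\Gamma:\ \ell(\xi)\Geq a\},\qquad
\mbox{so that}\quad \Gamma_a+\Gamma_b\subset\Gamma_{a+b}.
$$

The power $\Phi^p$ is defined in the following two classes of complex fields.

\medskip
(I) $\tilde\Phi$ is an arbitrary distribution in $\Dc'(\RR^d)$ supported in a
shift of an acute cone $\Gamma$. The field $\Phi$ is then a functional in the
Gelfand--Shilov space $Z'$. Addition is a proper map on a product of shifts
of $\Gamma$. Hence these distributions form a commutative convolution algebra,
with $\supp(u*v)\subset\supp u+\supp v$ \cite[Section 4.2]{H}. We set
$\widetilde{\Phi^p}=\tilde\Phi^{*p}$. For $d=1$ this class contains the algebra
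$\tilde\Sc'_+$.

\medskip
(II) $\Phi$ is a measurable function bounded by a polynomial, and $\Phi^p$ is
the pointwise power.
\medskip

By a solution of (\ref{eq}) we mean a solution in one of these classes.
The two definitions agree when both apply. Indeed, let $\Phi$ be of class
(II), and let $\chi\in C_0^\infty$ equal $1$ near $0$. The functions with
Fourier transforms $\chi(\varepsilon\xi)\tilde\Phi$, $0<\varepsilon<1$, are
mollifications of $\Phi$. They have a common polynomial bound and tend to
$\Phi$ almost everywhere. Therefore
\begin{equation}
\label{moll}
\bigl(\chi(\varepsilon\xi)\tilde\Phi\bigr)^{*p}\to\widetilde{\Phi^p}
\quad\mbox{in }\Sc',\qquad\varepsilon\to0 .
\end{equation}
If $\Phi$ is also of class (I), then on any fixed ball the left side equals
$\tilde\Phi^{*p}$ for small $\varepsilon$.

We shall use two classical facts about compactly supported distributions
$u,v$. The Titchmarsh--Lions theorem \cite[Theorem 4.3.3]{H} states that the
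convex hull of $\supp(u*v)$ is the sum of the convex hulls of $\supp u$ and
$\supp v$. The Paley--Wiener--Schwartz estimate \cite[Theorem 7.3.1]{H}
states that, for some $C$ and $N$,
\begin{equation}
\label{PWS}
|(u,e^{i\xi\cdot z})|\Leq C(1+|z|)^N
\max_{\xi\in\supp u}|e^{i\xi\cdot z}|,\qquad z\in\CC^d .
\end{equation}

\section{The Main Uniqueness Theorem}
\label{main}

{\bf Theorem 1.} {\it Let $\Phi\ne0$ be a solution of (\ref{eq}) whose spectrum
lies in a shift of an acute cone $\Gamma$. Then $\spec\Phi\subset\Gamma$ and
\begin{equation}
\label{struct}
\tilde\Phi=\omega(\delta+h),\qquad\omega^{p-1}=1,
\end{equation}
where every point of $\supp h$ is a sum of one or more points of
$M\cap\spec\Phi$. In particular, if $\spec\Phi$ does not meet $M$, then
$\Phi=\omega$.}

\medskip
{\bf Proof.} Put $g=\tilde\Phi$, so that $mg=g^{*p}$.

\medskip
{\it Step 1. The spectrum lies in $\Gamma$ and contains $0$.}
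Let $\ell$ be admissible. The sets $\supp g\cap\{\ell\Leq a\}$ are compact, so
$\ell$ attains a minimum $b$ on $\supp g$. Multiplying $g$ by a cutoff
function, we obtain a compactly supported $g_1$ such that $g-g_1$ is supported
in $\{\ell\Geq b+1\}$. Then $g^{*p}-g_1^{*p}$ is supported in
$\{\ell\Geq pb+1\}$. By the Titchmarsh--Lions theorem the minimum of $\ell$ on
$\supp g_1^{*p}$ is $pb$. The same is therefore true on $\supp g^{*p}$, and
(\ref{same}) gives $pb=b$, that is, $b=0$.

This holds for every admissible form, so $\supp g\subset\Gamma$. The only zero
of $\ell$ in $\Gamma$ is the origin, so $0\in\supp g$. From now on $\ell$ is
fixed.

\medskip
{\it Step 2. A bound on exponentially large balls.}
Choose $\chi\in C_0^\infty(\{|\xi|<1\})$ equal to $1$ for $|\xi|\Leq1/2$, and
put $g_0=\chi g$. Then $g-g_0$ is supported in $\Gamma_{1/2}$. Hence
$$
r=g_0^{*p}-mg_0=(g_0^{*p}-g^{*p})+m(g-g_0)
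$$
has compact support in $\Gamma_{1/2}$. For $s\Geq1$ and $x\in\RR^d$ define
$$
F_s(x)=(g_0,e^{i\xi\cdot x-s\ell(\xi)}),\qquad
R_s(x)=(r,e^{i\xi\cdot x-s\ell(\xi)}).
$$
By the symbol of a kernel $k\in\Sc$ we mean $\int k(y)e^{-i\xi\cdot y}dy$.
Let $k$ have symbol $m$ near the closed unit ball. Then $\int k=m(0)=1$ and
\begin{equation}
\label{Feq}
F_s^p=k*F_s+R_s .
\end{equation}
Below, $C$ denotes constants independent of $s$ and $x$. By (\ref{PWS}) there
is an integer $N\Geq1$ such that
\begin{equation}
\label{crude}
|F_s(x)|\Leq Cs^N(1+|x|)^N,\qquad |R_s(x)|\Leq Cs^Ne^{-s/2}(1+|x|)^N .
\end{equation}
Put
$$
\eta=\frac1{8N},\qquad w_s(x)=(1+e^{-2\eta s}|x|)^N .
$$
Since $(1+|x|)^N\Leq e^{s/4}w_s(x)$, the number $A_s=\sup_x|F_s|/w_s$ is
finite, and
\begin{equation}
\label{Rbound}
|R_s|\Leq Cs^{-1}w_s .
\end{equation}
The inequality $w_s(x-y)\Leq w_s(x)(1+|y|)^N$ gives $|k*F_s|\Leq CA_sw_s$.
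Thus, by (\ref{Feq}),
$$
|F_s|^p\Leq C(A_s+1)w_s\Leq C(A_s+1)w_s^p ,
$$
and so $A_s^p\Leq C(A_s+1)$. As $p>1$, the numbers $A_s$ are bounded:
\begin{equation}
\label{Fbound}
|F_s(x)|\Leq Cw_s(x).
\end{equation}

\medskip
{\it Step 3. Convergence to a vacuum.}
Let $\zeta$ be a smooth function with bounded derivatives which equals $1$
within distance $1$ of $\Gamma$ and vanishes at distance greater than $2$.
On its support $\ell(\xi)\Geq|\xi|-C$. Hence
$i\xi_j\zeta(\xi)e^{-\ell(\xi)/2}$ belongs to $\Sc$ and is the symbol of a
kernel $k_j\in\Sc$. Because $\Gamma$ is a cone, $\zeta(s\xi)=1$ near
$\Gamma$. Comparing Fourier transforms, we find
$$
\partial_jF_s(x)=\frac1s\int k_j(y)F_{s/2}(x-sy)\,dy,\qquad s\Geq2 .
$$
The quantity $se^{-\eta s}$ is bounded, so
$w_{s/2}(x-sy)\Leq Cw_{s/2}(x)(1+|y|)^N$. Therefore (\ref{Fbound}) yields
$|\nabla F_s|\Leq Cs^{-1}w_{s/2}$. Using $\int k=1$, we get
$$
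|(k*F_s)(x)-F_s(x)|\Leq\int|k(y)|\,|F_s(x-y)-F_s(x)|\,dy
\Leq Cs^{-1}w_{s/2}(x).
$$
For $|x|\Leq e^{\eta s}$ we have $w_s(x)\Leq w_{s/2}(x)\Leq2^N$. Together with
(\ref{Feq}) and (\ref{Rbound}) this gives
$$
|F_s^p(x)-F_s(x)|\Leq C/s,\qquad |x|\Leq e^{\eta s}.
$$
Consequently, for large $s_0$, the continuous function $F_s(x)$ maps the set
$\{(s,x):s\Geq s_0,\ |x|\Leq e^{\eta s}\}$ into a union of small disjoint discs
around the roots of $z^p=z$. This set is connected. Hence there is one root
$\omega$ such that
\begin{equation}
\label{small}
\varepsilon_s:=\sup_{|x|\Leq e^{\eta s}}|F_s(x)-\omega|\to0,\qquad s\to\infty .
\end{equation}

\medskip
{\it Step 4. The convergence is exponential.}
Put $H_s=F_s-\omega$ and $\gamma=p\omega^{p-1}\in\{0,p\}$. We have
$(\omega+z)^p=\omega+\gamma z+q(z)$ with $|q(z)|\Leq C(|z|^2+|z|^p)$.
Equation (\ref{Feq}) becomes
$$
k*H_s-\gamma H_s=q(H_s)-R_s .
$$
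The spectrum of $H_s$ lies in the unit ball, and $m-\gamma$ has no zeros for
$|\xi|<\mu$. Let $k^\sharp\in\Sc$ have symbol $(m-\gamma)^{-1}$ near the closed
unit ball. Then
\begin{equation}
\label{Heq}
H_s=k^\sharp*\bigl(q(H_s)-R_s\bigr).
\end{equation}
We use the norm
$$
\|f\|=\sup_x|f(x)|(1+|x|)^{-pN-1},
$$
in which convolution with $k^\sharp$ is bounded. Let $s$ be large. For
$|x|\Leq e^{\eta s}$, (\ref{small}) gives
$|q(H_s)|\Leq C\varepsilon_s|H_s|$. For $|x|>e^{\eta s}$, (\ref{Fbound}) gives
$$
|q(H_s(x))|\Leq C(1+|x|)^{pN}\Leq Ce^{-\eta s}(1+|x|)^{pN+1}.
$$
Also $\|R_s\|\Leq Ce^{-\eta s}$ by (\ref{crude}). Thus (\ref{Heq}) implies
$\|H_s\|\Leq C\varepsilon_s\|H_s\|+Ce^{-\eta s}$. Since $\|H_s\|$ is finite,
\begin{equation}
\label{exp}
\|H_s\|\Leq Ce^{-\eta s}\qquad\mbox{for large }s .
\end{equation}

\medskip
{\it Step 5. The origin is an isolated point of the spectrum.}
Let $\psi\in C_0^\infty(\{\ell<\eta/2\})$ and $\psi_s=e^{s\ell}\psi$. Since
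$\tilde H_s=e^{-s\ell}(g_0-\omega\delta)$,
$$
(g_0-\omega\delta,\psi)=(\tilde H_s,\psi_s)=\int H_s(x)\tilde\psi_s(x)\,dx .
$$
Integration by parts gives
$|\tilde\psi_s(x)|\Leq Cs^ne^{\eta s/2}(1+|x|)^{-n}$ for $n=pN+d+2$.
By (\ref{exp}) the integral tends to $0$ as $s\to\infty$. The left side does
not depend on $s$, so it vanishes. Hence $g=\omega\delta$ near the origin.
Step 1 shows that $\omega\ne0$. We obtain (\ref{struct}), with
$\supp h\subset\Gamma_a$ for some $a>0$.

\medskip
{\it Step 6. The rest of the spectrum.}
Substitution of (\ref{struct}) turns (\ref{eq}) into
\begin{equation}
\label{heq}
(m-p)h=\Nc(h),\qquad \Nc(h)=\sum_{j=2}^p\binom pj h^{*j}.
\end{equation}
If $\xi\in\supp h$ is not on $M$, then $\xi\in\supp\Nc(h)$. So $\xi$ is a sum
of at least two points of $\supp h$, and at each of them
$\ell\Leq\ell(\xi)-a$. Induction on the integer part of $\ell(\xi)/a$ shows
that every point of $\supp h$ is a sum of points of $M\cap\supp h$.
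This completes the proof of Theorem 1.

\medskip
A cone without spacelike vectors does not meet $M$. This gives the following
statement, which contains \cite[Theorem 1]{VV}.

\medskip
{\bf Corollary.} {\it Every solution of (\ref{eq}) with spectrum in a shift of
the forward light cone $\{\xi_0\Geq0,\ Q(\xi)\Leq0\}$ is a vacuum. In
particular, for $d=1$ every complex solution whose spectrum is bounded below
is a vacuum.}
\medskip

Steps 2--5 cannot be replaced by a comparison of supports. For instance, the
equation $\Phi''=2\Phi^3$ has the solution $(t+i)^{-1}\in\tilde\Sc'_+$, for
which $\spec\Phi=\spec\Phi^3=[0,\infty)$. In Step 4 such solutions are excluded
because the linearized equation has no massless mode: $m(0)\ne\gamma$.

\section{Growth Conditions and Boundary Problems}
\label{boundary}

In this section $d=1$. For bounded functions, (\ref{eq}) is equivalent to the
integral equation
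\begin{equation}
\label{int}
K\varphi=\varphi^p,\qquad K\varphi=\kappa*\varphi,\qquad
\kappa(t)=\pi^{-1/2}e^{-t^2}.
\end{equation}
This equation also makes sense for functions of Gaussian growth, and it has
the entire solution \cite{VV}
\begin{equation}
\label{gauss}
\varphi(t)=p^{\frac1{2(p-1)}}e^{(1-1/p)t^2}.
\end{equation}
Uniqueness holds at every smaller Gaussian rate, with no growth assumption
away from the real axis.

\medskip
{\bf Theorem 2.} {\it Let $\varphi$ be holomorphic in the upper half-plane and
continuous in its closure. Suppose that on the real axis $\varphi$ satisfies
(\ref{int}) and $|\varphi(t)|\Leq C_0e^{at^2}$, where $0\Leq a<1-1/p$. Then
$\varphi$ is a vacuum. For $a=1-1/p$ the conclusion is false.}

\medskip
{\bf Proof.} For $0\Leq b<1$ the operator $K$ takes $e^{bt^2}$ to
$(1-b)^{-1/2}e^{bt^2/(1-b)}$. Put $\sigma=1/(p(1-a))<1$. By induction,
(\ref{int}) gives
$$
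|\varphi(t)|\Leq C_ne^{\sigma^nat^2},\qquad C_{n+1}=(\sqrt p\,C_n)^{1/p}.
$$
The sequence $C_n$ is bounded, so $\varphi$ is bounded on $\RR$. As observed
in \cite[Theorem 2]{VV}, a bounded solution satisfies
$(\sup|\varphi|)^p\Leq\sup|\varphi|$, and hence $|\varphi|\Leq1$.

The function $K\varphi$ is entire, and $|K\varphi(t+iy)|\Leq e^{y^2}$.
It agrees with $\varphi^p$ on $\RR$, hence in the upper half-plane, by the
reflection principle. Thus $\varphi$ is bounded in every strip
$0\Leq y\Leq y_0$. We may therefore shift the contour in (\ref{int}), and we
find that $\varphi(\cdot+iy)$ is a bounded solution for each $y>0$. So
$|\varphi|\Leq1$ in the whole half-plane. It follows that
$\spec\varphi\subset[0,\infty)$, and the Corollary applies. The last assertion
follows from (\ref{gauss}). This proves Theorem 2.

\medskip
We turn to real solutions. For odd $p$, equation (\ref{int}) has a bounded
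continuous solution with limits $\pm1$ at $\pm\infty$ \cite[Theorem 5]{VV}.
For even $p$ the real vacua are $0$ and $1$, and the boundary conditions are
\begin{equation}
\label{bc}
\lim_{t\to-\infty}\varphi(t)=a_-,\qquad\lim_{t\to+\infty}\varphi(t)=a_+,
\qquad a_\pm\in\{0,1\}.
\end{equation}

\medskip
{\bf Theorem 3.} {\it Let $p$ be even. Each of the four problems (\ref{int}),
(\ref{bc}) has a continuum of real solutions, no two of which differ by a
shift. For each of them $|\varphi|$ is real-analytic, $0<|\varphi|\Leq1$, and
$\varphi$ changes sign by a jump on a nonempty locally finite set.}

\medskip
{\bf Proof.} The right side of (\ref{int}) does not depend on the sign of
$\varphi$. We switch this sign rapidly in order to prescribe the local
averages of $\varphi$, as is done with chattering controls in control theory.

By reflection it suffices to treat three cases. Choose an interval $J$ and a
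weight $\rho$ as follows:
$$
\begin{array}{lll}
(a_-,a_+)=(0,1):\quad&J=(-\infty,0],\quad&\rho(t)=\min(1,e^t);\\[2pt]
(a_-,a_+)=(0,0):&J=\RR,&\rho(t)=e^{-|t|};\\[2pt]
(a_-,a_+)=(1,1):&J=[0,L],\ L>0,\quad&\rho(t)=1 .
\end{array}
$$
In each case $\rho=1$ outside $J$, and
$e^{-|\tau|}\Leq\rho(t-\tau)/\rho(t)\Leq e^{|\tau|}$. By Jensen's inequality,
\begin{equation}
\label{Krho}
K\rho\Geq\rho\int\kappa(\tau)e^{-|\tau|}d\tau\Geq\rho\,e^{-1/\sqrt\pi}
\Geq\rho/2 .
\end{equation}
Put $D=\int|\kappa'(\tau)|e^{|\tau|}d\tau$. Take any locally finite partition
of $J$ into intervals $I_j=[\alpha_j,\beta_j]$ with
\begin{equation}
\label{mesh}
0<\beta_j-\alpha_j\Leq\frac1{128D}\min_{I_j}\rho .
\end{equation}
Let $X$ be the set of continuous functions $v$ with $\rho/8\Leq v\Leq1$.
It is closed and convex in $C(\RR)$, with the topology of locally uniform
convergence.

For $v\in X$ there is exactly one point $c_j\in(\alpha_j,\beta_j)$ such that
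\begin{equation}
\label{switch}
-\int_{\alpha_j}^{c_j}v+\int_{c_j}^{\beta_j}v=\frac1{16}\int_{I_j}\rho .
\end{equation}
Indeed, as a function of $c_j$ the left side decreases strictly from
$\int_{I_j}v$ to $-\int_{I_j}v$. For the same reason $c_j$ depends
continuously on $v$. Define
$$
u_v=\begin{cases}-v&\mbox{on }\bigcup_j[\alpha_j,c_j),\\
\phantom{-}v&\mbox{elsewhere},\end{cases}
\qquad
f_v=\begin{cases}\rho/16&\mbox{on }J,\\ v&\mbox{elsewhere}.\end{cases}
$$
Put $W(t)=\int_{\alpha_j}^t(u_v-f_v)$ on $I_j$, and $W=0$ outside $J$. By
(\ref{switch}), $W$ vanishes at both ends of each $I_j$. So $W$ is Lipschitz on
$\RR$ and $W'=u_v-f_v$ almost everywhere. By (\ref{mesh}),
$|W|\Leq\rho/(64D)$. Hence
\begin{equation}
\label{err}
|Ku_v-Kf_v|=|\kappa'*W|\Leq\rho/64 .
\end{equation}
Since $f_v\Geq\rho/16$ and $|u_v|\Leq1$, the bounds (\ref{Krho}) and
(\ref{err}) give $\rho/64\Leq Ku_v\Leq1$. The positive root
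$Tv=(Ku_v)^{1/p}$ therefore satisfies
$$
1\Geq Tv\Geq(\rho/64)^{1/2}\Geq\rho/8 .
$$
Thus $T$ maps $X$ into $X$.

We have $|(Ku_v)'|\Leq D$, so $T(X)$ is equicontinuous and relatively compact.
If $v_n\to v$ in $X$, then $u_{v_n}\to u_v$ boundedly almost everywhere. Hence
$Tv_n\to Tv$ pointwise, and so in $X$. By the Schauder--Tychonoff theorem $T$
has a fixed point $v$. Put $\varphi=u_v$. As $p$ is even,
$$
\varphi^p=v^p=K\varphi .
$$
The function $|\varphi|=(K\varphi)^{1/p}$ is positive and real-analytic, and
the jumps of $\varphi$ are at the points $\alpha_j$ and $c_j$.

Let us check (\ref{bc}). At an end of $\RR$ where the prescribed value is $0$,
both $\rho$ and $f_v$ tend to $0$. Then $Kf_v\to0$, and $\varphi^p\to0$ by
(\ref{err}). Near an end where the prescribed value is $1$, we have
$\varphi=v\Geq1/8$. Let $l\in[1/8,1]$ be the lower limit of $\varphi$ at this
end. Fatou's lemma applied to (\ref{int}) gives $l^p\Geq l$, so $l=1$.

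Finally, the points $\alpha_j$ are exactly the downward jumps of $\varphi$,
so different partitions give different solutions. Insert one arbitrary new
point into a fixed interval $I_{j_0}$ of a fixed partition. This gives a
continuum of solutions with a jump at $\alpha_{j_0}$. Each of them has at most
countably many jumps, and so is a shift of at most countably many of the
others. This completes the proof of Theorem 3.

\medskip
The case $(a_-,a_+)=(0,1)$ answers the questions from \cite{VV,V06} quoted in
the Introduction. In the case $(1,1)$, for small $L$, the partition may consist
of $J$ alone, and the solution then has exactly two jumps.

\section{Multidimensional Solutions and the Uniqueness Criterion}
\label{multi}

Let $d\Geq2$, and let $\Gamma$ be an acute cone with an admissible form $\ell$.
Denote by $\Fc(\Gamma)$ the space of distributions $f$ supported in $\Gamma$
such that $(m-p)f=0$. The quotient $(m-p)/(Q-\mu^2)$ is smooth and positive.
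So these $f$ are the Fourier transforms of the {\it free tachyon fields},
$\square\phi=\mu^2\phi$, with spectrum in $\Gamma$. They are supported in
$M\cap\Gamma\subset\Gamma_\mu$. We shall show that they parametrize the
solutions of the nonlinear equation.

\medskip
{\bf Lemma.} {\it There is a linear operator $G$ on $\Dc'(\RR^d)$ such that
$(m-p)Gu=u$, and $\supp Gu\subset\Gamma_{a-\mu/2}$ whenever
$\supp u\subset\Gamma_a$.}

\medskip
{\bf Proof.} For spacelike $\xi$ let $\xi^*=\mu\xi/\sqrt{Q(\xi)}$ be the point
of $M$ on the ray through $\xi$. Choose $\beta\in C^\infty(\RR^d)$ equal to $1$
on $M$ and supported in the open neighbourhood of $M$ given by
$$
Q(\xi)>0,\qquad|\xi-\xi^*|<1,\qquad|\ell(\xi-\xi^*)|<\mu/2 .
$$
For $\psi\in C_0^\infty(\RR^d)$ put
$$
(\Lambda\psi)(\xi)=\frac{\psi(\xi)-\beta(\xi)\psi(\xi^*)}{m(\xi)-p}.
$$
The numerator is smooth, vanishes on $M$, and is supported within distance $1$
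of $\supp\psi$. The denominator has nonzero gradient on $M$. Hence $\Lambda$
is a continuous operator on test functions. Define $(Gu,\psi)=(u,\Lambda\psi)$.
Since $\Lambda((m-p)\psi)=\psi$, we have $(m-p)Gu=u$.

If $\xi\in\Gamma_a\cap\supp\beta$, then $\xi^*\in\Gamma_{a-\mu/2}$. Therefore,
if $\supp\psi$ does not meet $\Gamma_{a-\mu/2}$, then $\supp\Lambda\psi$ does
not meet $\Gamma_a$. This proves the Lemma.

\medskip
{\bf Theorem 4.} {\it For every $f\in\Fc(\Gamma)$ the iterations
\begin{equation}
\label{iter}
h_0=f,\qquad h_{n+1}=f+G\Nc(h_n)
\end{equation}
become stationary on each bounded open set, and so converge to a distribution
$h_f$. The formula $\tilde\Phi=\omega(\delta+h_f)$ is a one-to-one
correspondence between the pairs $(\omega,f)$, with $\omega^{p-1}=1$ and
$f\in\Fc(\Gamma)$, and the nonzero solutions of (\ref{eq}) with spectrum in
$\Gamma$.}

\medskip
{\bf Proof.} Let $Y$ be the space of distributions supported in $\Gamma_\mu$.
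For $h,h'\in Y$, the difference $\Nc(h)-\Nc(h')$ is the convolution of $h-h'$
with an element of $Y$. By the Lemma,
\begin{equation}
\label{gain}
\supp(h-h')\subset\Gamma_a\quad\Longrightarrow\quad
\supp\bigl(G\Nc(h)-G\Nc(h')\bigr)\subset\Gamma_{a+\mu/2}.
\end{equation}
Taking $h'=0$, we see that $G\Nc$ maps $Y$ into $Y$. By induction,
$h_{n+1}-h_n$ is supported in $\Gamma_{(n+3)\mu/2}$. So the iterations become
stationary on each half-space $\{\ell<a\}$. By (\ref{gain}), their limit
$h_f\in Y$ satisfies
\begin{equation}
\label{fix}
h=f+G\Nc(h).
\end{equation}
Again by (\ref{gain}), the difference of two solutions of (\ref{fix}) in $Y$ is
supported in every $\Gamma_a$, and so is zero. Multiplying (\ref{fix}) by
$m-p$ gives (\ref{heq}). Thus $\omega(\delta+h_f)$ is the Fourier transform of
a solution.

Conversely, by Theorem 1 a nonzero solution has the form (\ref{struct}), where
$h\in Y$ satisfies (\ref{heq}). Then $f=h-G\Nc(h)$ belongs to $\Fc(\Gamma)$,
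and $h=h_f$. The number $\omega$ is determined by $\tilde\Phi$ near the origin,
and $f$ is then determined by (\ref{fix}). This proves Theorem 4.

\medskip
For a single ray we can also list the tempered solutions. Define positive
numbers $a_n$ by $a_0=a_1=1$ and
\begin{equation}
\label{rec}
(p^{n^2}-p)a_n=\sum_{\substack{n_1+\cdots+n_p=n\\0\Leq n_j<n}}
a_{n_1}\cdots a_{n_p},\qquad n\Geq2,
\end{equation}
and put $E(z)=\sum_{n\Geq0}a_nz^n$. For $p=2$, a series of this form in a real
exponential of time gives the rolling solution of Moeller and Zwiebach
\cite{MZ}.

\medskip
{\bf Theorem 5.} {\it The function $E$ is entire. If $\theta\in M$, then the
nonzero tempered solutions of (\ref{eq}) with spectrum on the ray
$\{\lambda\theta:\lambda\Geq0\}$ are exactly
\begin{equation}
\label{ray}
\Phi(x)=\omega E(ce^{i\theta\cdot x}),\qquad\omega^{p-1}=1,\quad c\in\CC .
\end{equation}
They are bounded, and they are nonconstant for $c\ne0$.}

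\medskip
{\bf Proof.} Let $r=2^{-p-2}$ and $S_n=\sum_{j=1}^na_jr^j$. Then $S_1=r$.
In (\ref{rec}) we have $p^{n^2}-p\Geq1$. So if $S_{n-1}\Leq2r$, then
$$
S_n\Leq r+\sum_{j=2}^p\binom pjS_{n-1}^j\Leq r+2^p(2r)^2=2r .
$$
Hence $E(r)\Leq2$. By (\ref{rec}), the coefficient of $z^n$ in $E^p$ is
$p^{n^2}a_n$, and this also holds for $n=0,1$. Therefore
$a_n\Leq2^pr^{-n}p^{-n^2}$, and $E$ is entire. Since $m(n\theta)=p^{n^2}$, the
same identity shows that (\ref{ray}) is a solution.

Now let $\Phi$ be a nonzero solution with spectrum on the ray. By Theorem 1
the spectrum lies in $\{0,\theta,2\theta,\ldots\}$, and
$$
\Phi=\omega\Bigl(1+\sum_{n\Geq1}P_n(x)e^{in\theta\cdot x}\Bigr).
$$
Here the $P_n$ are polynomials, and the sum is locally finite after the
Fourier transform. If $P_1=0$, then $\Phi=\omega$ by Theorem 1. Otherwise let
$P$ be the leading homogeneous part of $P_1$. Multiplication of $\tilde\Phi$ by
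$m$ replaces $P_n$ by $p^{n^2}P_n$ plus terms of lower degree. Induction based
on (\ref{heq}) and (\ref{rec}) shows that the leading part of $P_n$ is
$a_nP^n$. Thus $\tilde\Phi$ has order $n\deg P$ at the point $n\theta$.
A tempered distribution has finite order. So if $\Phi$ is tempered, then $P$ is
a constant $c$, and $P_n=a_nc^n$. This proves Theorem 5.

\medskip
We can now determine all convex spectral conditions that force uniqueness.

\medskip
{\bf Theorem 6.} {\it Let $d\Geq1$, and let $B\subset\RR^d$ be closed and
convex. The following statements are equivalent.

{\rm(a)} Equation (\ref{eq}) has a nonconstant solution with spectrum in $B$.

{\rm(b)} It has a bounded nonconstant solution with spectrum in $B$.

{\rm(c)} $B$ contains a spacelike ray from the origin or a line through the
origin.}

\medskip
{\bf Proof.} Clearly (b) implies (a).

Assume (a), and let $\Phi$ be the solution. We first show that $0\in B$. For
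class (I) this follows from Theorem 1. Let $\Phi$ be of class (II), and suppose
that $0\notin B$. Then $\spec\Phi\subset\{\ell\Geq a\}$ for some linear form
$\ell$ and some $a>0$. By (\ref{moll}) and (\ref{same}),
$\spec\Phi\subset\{\ell\Geq pa\}$. Repeating this argument gives $\Phi=0$,
a contradiction.

Suppose that $B$ contains no line through the origin. The set $B$ is the
intersection of the closed half-spaces containing it. So the linear forms
which are bounded below on $B$ span the dual space, for otherwise a common null
vector would give such a line. Let $\ell_1\ne0$ be any of these forms, and
complete it to a basis $\ell_1,\ldots,\ell_d$ of such forms. Then $B$ lies in
a shift of the acute cone $\{\ell_1\Geq0,\ldots,\ell_d\Geq0\}$. By Theorem 1,
$\ell_1\Geq0$ on $\spec\Phi$, and $\spec\Phi$ contains a point $\theta\in M$.
Since $\ell_1$ was arbitrary and $0\in B$, the ray through $\theta$ lies in
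every closed half-space containing $B$. Hence it lies in $B$, and (c) holds.

Assume (c). If $B$ contains a spacelike ray from the origin, then (b) follows
from Theorem 5. It remains to consider a line $\RR\theta\subset B$ with
$Q(\theta)=0$ or $Q(\theta)=-1$. We take $\Phi(x)=\varphi(\theta\cdot x)$ with
$\varphi$ bounded. Then $\tilde\Phi$ is the image of $\tilde\varphi$ under the
map $\lambda\mapsto\lambda\theta$, and (\ref{eq}) reduces to
$$
e^{\lambda^2Q(\theta)/4}\,\tilde\varphi(\lambda)=\widetilde{\varphi^p}(\lambda).
$$
For $Q(\theta)=0$ this says that $\varphi=\varphi^p$, and the Heaviside function
is a solution. For $Q(\theta)=-1$ it is equation (\ref{int}). A bounded
nonconstant solution is then given by \cite[Theorem 5]{VV} for odd $p$, and by
Theorem 3 for even $p$. This completes the proof of Theorem 6.

\medskip
The nonconstant solutions in Theorems 4 and 5 are necessarily complex, since
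the spectrum of a real field is symmetric. The examples carried by a timelike
or lightlike line are real.

Two questions are not settled here. For cones other than a ray, we have not
determined which free fields in Theorem 4 give tempered solutions. We also do
not know whether (b) and (c) remain equivalent for closed cones that are not
convex.

\end{document}
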